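\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Gaussian averages and Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuba\'nski and Sikora proved the doubling condition, two-sided Gaussian heat kernel bounds and the $L^p$ boundedness of the Riesz transform for complete, skew-adjoint H\"ormander vector fields generating a finite dimensional Lie algebra of type (R). We give a short proof, starting from the same classical estimates on the associated Lie group. Doubling and both Gaussian bounds come from integrating one pointwise inequality. The Riesz transform is then handled, for all $1<p<\infty$, by one application of Vitali's covering lemma and the Hardy--Littlewood maximal theorem.
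\end{abstract}

\maketitle

\section{Introduction}

The operators
$$
-\partial_1^2-x_1^{2k}\partial_2^2
$$
on $\RR^2$, named after Grushin \cite{Gru}, are basic examples of ellipticity failing along a line. They are built from the fields $\partial_1$ and $x_1^k\partial_2$, whose commutators span a finite dimensional space. The plane is therefore a homogeneous space of a Lie group, and one may try to deduce estimates on the plane from estimates on the group. Dziuba\'nski and Sikora \cite{DS} showed that this works whenever the fields generate a Lie algebra of type (R). The purpose of this note is to simplify the proof of their result, Theorem \ref{main} below.

The argument of \cite{DS} begins with the Gaussian bounds for the heat kernel of the group and for its gradient. These are turned into bounds for the Poisson kernel, which give doubling and two $L^2\to L^\infty$ estimates on the manifold. General theorems then supply the off-diagonal upper bound \cite{BCS}, and the lower bound and the Riesz transform \cite{CS}.

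Parts of the result can be reached in other ways. Doubling passes to quotients by a lemma of Guivarc'h \cite[Lemme I.1]{Gui}, see \cite[Section 2]{EGS}. The parabolic Harnack inequality also passes to quotients, and it implies Gaussian bounds; see Saloff-Coste \cite{Sa2} and the work of Maheux \cite{Ma} on homogeneous spaces. Dungey \cite{Du} obtained gradient and Riesz transform bounds on homogeneous spaces of groups of polynomial growth. For dilation-homogeneous fields, Biagi and Bramanti \cite{BB} integrate the heat kernel of a Carnot group over the fibres of a lifting.

For the Riesz transform one can transfer \cite{CW2} the theorem of Alexopoulos \cite{Al}, proved by homogenisation, as is suggested in \cite{DS}. One can also apply the theorem of Auscher, Coulhon, Duong and Hofmann \cite{ACDH}, which combines a good-$\lambda$ inequality for $p>2$ with the weak type $(1,1)$ estimate of \cite{CD}. On Riemannian manifolds there are now results without doubling: \cite{CJLL} treats $p<2$ through an obstacle problem, and \cite{CDLY} treats $p>2$, under a gradient inequality, through square functions and a stopping time.

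None of these results is used below. We keep the starting point of \cite{DS}, namely doubling and the heat kernel estimates \eqref{group} on the group, and we do not reprove these. From there we work with the Gaussian averages $A_rf$ of a function along the group action. Moving the base point by a distance $r$ costs only a constant and a doubling of $r$. Integrating this fact over the base point gives doubling and both Gaussian bounds, with no Poisson kernel, Harnack inequality, wave equation or chaining. A single estimate on level sets then bounds both the Riesz transform and its adjoint for $p>2$. Thus no Calder\'on--Zygmund decomposition, good-$\lambda$ inequality or interpolation is needed beyond the maximal theorem. The case $M=G$ includes a proof of the $L^p$ bound of Alexopoulos.

Several ideas are borrowed. Averaging over the base point is the mechanism of Guivarc'h's lemma. Lemma \ref{grad} is a variant of \cite[Lemma 3.3]{ACDH}, and we prove it by the change of variables that Varopoulos used for the Poincar\'e inequality on groups (see \cite[Section 5.6]{Sa3}). The splitting in Lemma \ref{split} is that of \cite{CD,ACDH}. Integrating a level set estimate against a power of the level is familiar from regularity theory, see for instance \cite{AM}.

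The operators to keep in mind are
$$
-\partial_1^2-\omega(x_1)^2\partial_2^2
\qquad\text{and}\qquad
-\partial_1^2-\sin^2x_1\,\partial_2^2,
$$
where $\omega$ is a polynomial. We return to them in Section \ref{examples}.

\section{Main Results}

Let $M$ be a smooth manifold and $\mu$ a measure with smooth positive density. Let $X_1,\dots,X_n$ be smooth real vector fields satisfying H\"ormander's condition, and put $\nabla f=(X_1f,\dots,X_nf)$. An absolutely continuous curve is \emph{admissible} if $\gamma'=\sum\alpha_iX_i(\gamma)$ with measurable controls satisfying $\sum\alpha_i^2\le1$. The control distance $d(x,y)$ is the infimum of the times in which admissible curves go from $x$ to $y$. We write $B(x,r)$ for the open ball and $V(x,r)=\mu(B(x,r))$.

Suppose that the $X_i$ are skew-adjoint on $C_c^\infty(M)\subset L^2(\mu)$, and let $L$ be the Friedrichs extension of $-\sum X_i^2$. Then $C_c^\infty(M)$ is a core for $L^{1/2}$, and
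$$
\|\nabla u\|_2=\|L^{1/2}u\|_2,\qquad u\in D(L^{1/2}).
$$
The semigroup $P_t=e^{-tL}$ is sub-Markovian and has a smooth kernel $h_t(x,y)$ by \cite{Ho}. A Lie algebra is of \emph{type} (R) if all eigenvalues of all the maps $\operatorname{ad}X$ are purely imaginary.

\begin{teo}[\cite{DS}]\label{main}
Let $X_1,\dots,X_n$ be complete, skew-adjoint vector fields on $M$ which satisfy H\"ormander's condition and generate a finite dimensional Lie algebra $\mathfrak g$ of type {\rm(R)}. Then for all $x,y\in M$ and $r,t>0$,
\begin{equation}\label{doub}
V(x,2r)\le CV(x,r),
\end{equation}
\begin{equation}\label{gauss}
\frac{c}{V(x,\sqrt t)}\,e^{-Cd(x,y)^2/t}\le h_t(x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-cd(x,y)^2/t}.
\end{equation}
Moreover, for $1<p<\infty$ and $u\in D(L^{1/2})$,
\begin{equation}\label{riesz}
\|\nabla u\|_p\le C_p\|L^{1/2}u\|_p.
\end{equation}
\end{teo}

The Poincar\'e inequality and the spectral multiplier theorem in \cite[Section 2]{DS} are known consequences of \eqref{doub} and \eqref{gauss}. They play no part in the proof.

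All constants below depend only on the abstract Lie algebra $\mathfrak g$ with its $n$ generators, and on $p$ where indicated. We may therefore treat the components of $M$ separately, and we assume that $M$ is connected. By Chow's theorem $d$ is then finite and induces the topology of $M$.

\section{Preliminaries}

Let $G$ be the simply connected Lie group of $\mathfrak g$, and let $\tilde X_i$ be the left invariant field corresponding to $X_i$. By the theorem of Palais \cite{Pa}, $G$ has a smooth right action $(x,g)\mapsto xg$ on $M$ for which $x\exp(s\tilde X_i)$ is the flow of $X_i$. These flows preserve $\mu$, by skew-adjointness. The groups $\exp(\RR\tilde X_i)$ generate $G$, so the whole action preserves $\mu$.

Write $|g|$ for the control distance from $e$ to $g$, and $\tilde V(r)$ for the Haar measure of $\{|g|<r\}$. We have $|g^{-1}|=|g|$ and $|ag|\le|a|+|g|$. Closed balls of $G$ are compact, and $g$ is reached from $e$ by an admissible curve in time $|g|$. If $\gamma$ is an admissible curve starting at $e$, then $x\gamma(s)$ is admissible with the same controls. By uniqueness for ordinary differential equations, every admissible curve starting at $x$ is of this form. Hence
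\begin{equation}\label{dist}
d(x,y)=\min\{|g|\colon xg=y\}.
\end{equation}
In particular balls of $M$ are relatively compact, and $0<V(x,r)<\infty$.

Here are the classical facts about $G$ that we use. Since $\mathfrak g$ is of type (R), $G$ has polynomial growth \cite{Gui,Jen}. Consequently $G$ is unimodular and $\tilde V(2r)\le C\tilde V(r)$ for all $r>0$. The heat kernel $\tilde h_t$ of $-\sum\tilde X_i^2$ is a smooth probability density with $\tilde h_t(g^{-1})=\tilde h_t(g)$. For bounded continuous $F$, the function $\int F(g)\tilde h_t(g^{-1}a)\,dg$ is the unique bounded solution of the heat equation with initial value $F$. Finally, put
$$
\Phi_r(g)=\tilde V(r)^{-1}e^{-|g|^2/r^2}.
$$
By the estimates of Varopoulos and Saloff-Coste (\cite{Sa1}, \cite[Chapter VIII]{VSC}), there is $\kappa\ge1$ such that for all $t>0$
\begin{equation}\label{group}
c\,\Phi_{\sqrt t/\kappa}\le\tilde h_t\le C\,\Phi_{\kappa\sqrt t},
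\qquad
|\tilde X_i\tilde h_t|\le Ct^{-1/2}\,\Phi_{\kappa\sqrt t}.
\end{equation}
The lower bound shows that $\int_G\Phi_r\le C$.

Define the Gaussian averages on $M$, and the Gaussians centred at $x\in M$, by
$$
A_rf(x)=\int_G\Phi_r(g)f(xg)\,dg,\qquad E_r^x(y)=e^{-d(x,y)^2/r^2}.
$$
The invariance of $\mu$ gives $\|A_rf\|_p\le C\|f\|_p$ for $1\le p\le\infty$. Since $\Phi_r(g)\,dg$ is invariant under inversion, it also gives $\int\varphi A_rf\,d\mu=\int fA_r\varphi\,d\mu$ for $f,\varphi\ge0$.

\begin{lema}\label{avg}
For Borel functions $f\ge0$, points $x,z\in M$ and $r>0$,
\begin{gather}
E_r^x(z)\,A_rf(z)\le CA_{2r}f(x),\label{move}\\
e^{-1}\inf_{B(x,r)}f\le A_rf(x)\le CA_{2r}(E_{2r}^xf)(x).\label{loc}
\end{gather}
\end{lema}

\begin{proof}
Write $z=xa$ with $|a|=d(x,z)$. From $|ag|^2\le2|a|^2+2|g|^2$ and the doubling of $\tilde V$ we get $e^{-|a|^2/r^2}\Phi_r(g)\le C\Phi_{2r}(ag)$. Multiplying by $f(xag)$ and integrating in $g$ gives \eqref{move}.

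For \eqref{loc}, recall that $d(x,xg)\le|g|$. The left inequality follows by integrating only over $|g|<r$. The right one follows from $\Phi_r(g)\le Ce^{-|g|^2/4r^2}\Phi_{2r}(g)$.
\end{proof}

Note that $E_r^x(z)=E_r^z(x)$, so $x$ and $z$ may be exchanged in \eqref{move}. Next we compare the heat semigroup with the averages. Let $k_t(g)$ be the vector with components $(\tilde X_i\tilde h_t)(g^{-1})$.

\begin{lema}\label{rep}
We have $\int_Gk_t=0$, and for $f\in C_c^\infty(M)$
\begin{equation}\label{formula}
P_tf(x)=\int_G\tilde h_t(g)f(xg)\,dg,\qquad
\nabla P_tf(x)=\int_Gk_t(g)f(xg)\,dg.
\end{equation}
If $D_t$ denotes either $\nabla P_t$ or its adjoint, then for $f\in L^2$ (with $n$ components in the second case)
\begin{equation}\label{dom}
|D_tf|\le Ct^{-1/2}A_{\kappa\sqrt t}|f|\quad\text{a.e.}
\end{equation}
\end{lema}

\begin{proof}
The function $(t,a)\mapsto P_tf(xa)$ is a bounded solution of the heat equation on $G$. Its initial value is $f(xa)$, because $\|P_tf-f\|_\infty\le t\|Lf\|_\infty$. Hence
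$$
P_tf(xa)=\int_G\tilde h_t(g^{-1}a)f(xg)\,dg.
$$
To get \eqref{formula}, evaluate and differentiate this at $a=e$; differentiation under the integral is justified by \eqref{group}. Differentiating $\int\tilde h_t(g^{-1}a)\,dg=1$ gives $\int k_t=0$. The formulas \eqref{formula} extend to $L^2$ by density, and the adjoint of $\nabla P_t$ is $f\mapsto\int k_t(g^{-1})\cdot f(xg)\,dg$. Now \eqref{dom} follows from \eqref{group}.
\end{proof}

The last lemma of this section is needed only for the Riesz transform.

\begin{lema}\label{grad}
For $u\in D(L^{1/2})$ and $r>0$ we have $|\nabla P_{r^2}u|\le CA_{2\kappa r}|\nabla u|$ a.e.
\end{lema}

\begin{proof}
By density we may take $u\in C_c^\infty(M)$. Put $t=r^2$ and $\rho=\kappa r$. Since $\int k_t=0$ and $\int\tilde h_t=1$,
$$
\nabla P_tu(x)=\int_G\int_Gk_t(ga)\,\tilde h_t(g)\,\big(u(xga)-u(xg)\big)\,dg\,da.
$$
Fix $a$, and an admissible curve $\gamma\colon[0,|a|]\to G$ from $e$ to $a$. Then
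$$
|u(xga)-u(xg)|\le\int_0^{|a|}|\nabla u|(xg\gamma(s))\,ds.
$$
We have $|a|\le|g|+|ga|$. The point $b=g\gamma(s)$ satisfies $|b|\le|g|+s$ and $|b|\le|ga|+|a|-s$, so also $|b|\le|g|+|ga|$. Therefore $|a|^2+|b|^2\le4(|g|^2+|ga|^2)$, and by \eqref{group}
$$
|k_t(ga)|\,\tilde h_t(g)\le Cr^{-1}\Phi_\rho(ga)\Phi_\rho(g)\le Cr^{-1}\Phi_{2\rho}(a)\Phi_{2\rho}(b).
$$
For fixed $a$ and $s$ we have $dg=db$, by unimodularity. Integrating first in $g$ and then in $s$, we obtain
$$
|\nabla P_tu(x)|\le C\,A_{2\rho}|\nabla u|(x)\int_G\frac{|a|}{r}\,\Phi_{2\rho}(a)\,da.
$$
The last integrand is at most $C\Phi_{4\rho}(a)$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{The doubling condition.}
Let $f=\one_{B(x,r)}$. Then $A_rf(x)\ge e^{-1}$ by \eqref{loc}, so \eqref{move} with $x$ and $z$ exchanged gives $E_r^x\le CA_{2r}f$. Integrating over $M$,
\begin{equation}\label{mass}
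e^{-4}\,V(x,2r)\le\int_ME_r^x\,d\mu\le CV(x,r).
\end{equation}

\medskip
\emph{The Gaussian bounds.}
Let $f\ge0$. By \eqref{move}, $A_rf(x)\le CA_{2r}f(z)$ for $z\in B(x,r)$. Integrating in $z$ gives $V(x,r)A_rf(x)\le C\|f\|_1$. We use this, with radius $2r$, on the right side of \eqref{loc} and obtain
\begin{equation}\label{upper}
A_rf(x)\le\frac{C}{V(x,2r)}\int_ME_{2r}^x\,f\,d\mu.
\end{equation}
In the other direction, multiply \eqref{move} by $E_r^x(z)$ and integrate in $z$. By \eqref{mass} and the symmetry of $A_r$,
\begin{equation}\label{lower}
CV(x,r)\,A_{2r}f(x)\ge\int_Mf\,A_r\big((E_r^x)^2\big)\,d\mu\ge e^{-5}\int_ME_{r/2}^x\,f\,d\mu.
\end{equation}
The last step uses the left side of \eqref{loc} and the fact that $2d(x,z)^2\le4d(x,y)^2+4r^2$ for $z\in B(y,r)$.

By \eqref{group} and \eqref{formula}, $cA_{\sqrt t/\kappa}f\le P_tf\le CA_{\kappa\sqrt t}f$ everywhere, for $0\le f\in C_c^\infty(M)$. Since $h_t$ and $d$ are continuous, \eqref{upper} with $r=\kappa\sqrt t$ and \eqref{lower} with $r=\sqrt t/2\kappa$ give \eqref{gauss}.

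\medskip
\emph{The Riesz transform.}
Let $\MM f(x)$ be the supremum of the means of $|f|$ over the balls containing $x$. By \eqref{doub}, $\MM$ is bounded on $L^q$ for $q>1$, and $|f|\le\MM f$ a.e.\ \cite{CW1}. The function $E_{2r}^x$ is a superposition of indicators of balls centred at $x$, so \eqref{upper} and \eqref{mass} yield
\begin{equation}\label{max}
A_r|f|\le C\MM f.
\end{equation}

We first truncate. Fix $N\ge1$. Let $\psi(t)=\min\{N,(\pi t)^{-1/2}\}$ for $0<t<N$, and $\psi(t)=0$ otherwise. Put
$$
S=\int_0^\infty\psi(t)P_t\,dt,\qquad U=\nabla S=\int_0^\infty\psi(t)\nabla P_t\,dt.
$$
By \eqref{dom}, $U$ and $U^*$ are bounded on every $L^q$, with bounds that may depend on $N$. Moreover $L^{1/2}S=m_N(L)$, where
$$
m_N(\xi)=\sqrt\xi\int_0^\infty\psi(t)e^{-t\xi}\,dt
$$
lies in $[0,1]$ and tends to $1$ as $N\to\infty$ for every $\xi>0$. In particular $\|U\|_{2\to2}\le1$. We treat $U$ and $U^*$ together: let $(T,T_r)$ stand for either of the pairs
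$$
(U,\;UP_{r^2}),\qquad(U^*,\;P_{r^2}U^*).
$$
From now on no constant depends on $N$.

\begin{lema}\label{split}
There are constants $C_0\ge1$ and $C$ such that for every $f\in L^2$ and every ball $B$ of radius $r$,
\begin{gather}
|T_rf|\le C_0\inf_B\MM(Tf)\quad\text{a.e.\ on }B,\label{smooth}\\
\int_B|Tf-T_rf|^2\,d\mu\le C\mu(B)\inf_BW,\qquad\text{where }W=\MM\big((\MM f)^2\big).\label{rough}
\end{gather}
\end{lema}

\begin{proof}
We have $|T_rf|\le CA_{2\kappa r}|Tf|$ a.e. For $T=U$ this is Lemma \ref{grad} with $u=Sf$. For $T=U^*$ it follows from \eqref{formula} and $\tilde h_{r^2}\le C\Phi_{2\kappa r}$. If $y,z\in B$, then \eqref{move} and \eqref{max} give $A_{2\kappa r}|Tf|(y)\le C\MM(Tf)(z)$. This proves \eqref{smooth}.

For \eqref{rough}, write $f=f_1+f_2$ with $f_1=f\one_{2B}$. Since $\|T-T_r\|_{2\to2}\le1$,
$$
\int_B|(T-T_r)f_1|^2\,d\mu\le\int_{2B}|f|^2\,d\mu.
$$
If $y\in B$, then $f_2$ vanishes on $B(y,r)$. Hence \eqref{dom}, \eqref{loc} and \eqref{max} give, for each $t>0$ and a.e.\ $y\in B$,
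$$
|D_tf_2(y)|\le Ct^{-1/2}e^{-r^2/(4\kappa^2t)}\MM f(y)\le Cr^{-1}\MM f(y).
$$
Now $T-T_r=\int_0^\infty(\psi(t)-\psi(t-r^2))D_t\,dt$. As $\psi$ is nonincreasing on $(0,\infty)$,
$$
\int_0^\infty|\psi(t)-\psi(t-r^2)|\,dt=2\int_0^{r^2}\psi(t)\,dt\le4r.
$$
Thus $|(T-T_r)f_2|\le C\MM f$ a.e.\ on $B$. The left side of \eqref{rough} is therefore at most $C\int_{2B}(\MM f)^2\,d\mu$, and \eqref{doub} completes the proof.
\end{proof}

Let $p>2$, $f\in L^2\cap L^p$ and $F=|Tf|$. For $\lambda>0$ consider the open set $\Omega=\{\MM F>\lambda\}$. We claim that
\begin{equation}\label{level}
\int_M(F-C_0\lambda)_+^2\,d\mu\le C\int_{\Omega}W\,d\mu.
\end{equation}
If $\Omega=M$, this follows from $\|F\|_2^2\le\|f\|_2^2\le\int W\,d\mu$. Suppose that $\Omega\ne M$. The integrand on the left vanishes a.e.\ outside $\Omega$, so it suffices to bound its integral over a compact set $K\subset\Omega$. Cover $K$ by finitely many balls $B(x,d(x,M\setminus\Omega))$ with $x\in K$. Vitali's lemma selects disjoint balls $B_j\subset\Omega$ among them such that the balls $3B_j$ cover $K$. Let $r_j$ be the radius of $3B_j$. This ball contains a point outside $\Omega$, so $|T_{r_j}f|\le C_0\lambda$ a.e.\ on it, by \eqref{smooth}. By \eqref{rough} and \eqref{doub},
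$$
\int_K(F-C_0\lambda)_+^2\,d\mu\le\sum_j\int_{3B_j}|Tf-T_{r_j}f|^2\,d\mu
\le C\sum_j\int_{B_j}W\,d\mu\le C\int_\Omega W\,d\mu.
$$
This proves \eqref{level}.

Multiply \eqref{level} by $\lambda^{p-3}$ and integrate over $\lambda>0$. Fubini's theorem, H\"older's inequality and the maximal theorem in $L^p$ and $L^{p/2}$ give
$$
\|F\|_p^p\le C_p\int_M(\MM F)^{p-2}\,W\,d\mu\le C_p\|F\|_p^{p-2}\|f\|_p^2.
$$
Since $\|F\|_p$ is finite, $\|Tf\|_p\le C_p\|f\|_p$. This holds for both $U$ and $U^*$, so by duality $U$ is bounded on $L^p$ for every $1<p<\infty$, uniformly in $N$.

Finally, let $u\in D(L^{1/2})$ with $f=L^{1/2}u\in L^p$. As $f$ is orthogonal to the kernel of $L$,
$$
\|\nabla u-Uf\|_2=\|L^{1/2}(u-Sf)\|_2=\|f-m_N(L)f\|_2\to0\qquad(N\to\infty).
$$
Fatou's lemma along a subsequence gives \eqref{riesz}. \qed

\section{Examples and applications}\label{examples}

The proof never uses that $\mathfrak g$ acts faithfully. It applies whenever $X_1,\dots,X_n$ are the images of generators of a fixed Lie algebra of type (R) under a homomorphism, and the constants depend only on that algebra and those generators.

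\subsection{Polynomial coefficients}
Let $\omega\ne0$ be a real polynomial of degree at most $m$, and let $L=-\partial_1^2-\omega(x_1)^2\partial_2^2$ on $\RR^2$. Take the nilpotent Lie algebra with basis $Z_0,\dots,Z_{m+1}$ whose only nonzero brackets are $[Z_0,Z_j]=Z_{j+1}$ for $1\le j\le m$. It is generated by $Z_0$ and $Z_1$, and
$$
Z_0\mapsto\partial_1,\qquad Z_j\mapsto\omega^{(j-1)}(x_1)\,\partial_2\quad(1\le j\le m+1)
$$
is a homomorphism. Hence \eqref{doub}--\eqref{riesz} hold with constants depending only on $m$ and $p$, whatever the coefficients of $\omega$.

\subsection{A non-nilpotent and a compact example}
The fields $\partial_1$ and $\sin x_1\,\partial_2$ generate the Lie algebra of the motion group of the plane, which is of type (R) but not nilpotent. The theorem thus applies to $-\partial_1^2-\sin^2x_1\,\partial_2^2$, both on $\RR^2$ and on the torus, as noted in \cite{DS}. On the torus $L$ has a nontrivial kernel and the case $\Omega=M$ of \eqref{level} occurs; the proof above covers both.

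\end{document}
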